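# Burau Representation and Underpasses of String Links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Tian and Wang extended the Burau representation to string links by summing over random walks on a diagram. We give a short proof of their theorem that this sum is a rational function invariant under Reidemeister moves. Every Reidemeister move, in every orientation, reroutes an underpass, and any such rerouting is absorbed by one substitution: multiplication by $t$ raised to a winding number. We also give direct proofs of their results on the linear system, finite type invariants and persistence.

## §1. Where the story starts: a walk on a diagram

The Burau representation sends the generator $\sigma_i$ of the braid group $B_n$ to

$$\beta_i=I_{i-1}\oplus\begin{pmatrix}1-t&t\\1&0\end{pmatrix}\oplus I_{n-i-1}.$$

Jones [3] read these entries as the probabilities for a ball that rolls along a positive braid and may fall at each overcrossing. Lin, Tian and Wang [7] put the ball on a string link, where it can run around loops. Here is their construction.

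A *string link diagram* $D$ is a tangle diagram in $\mathbb R\times[0,1]$ with $n$ oriented strands and no closed components. The $i$-th strand runs from the *source* $i\times0$ to a *sink* $\pi(i)\times1$, where $\pi$ is a permutation. Diagrams modulo planar isotopy and Reidemeister moves form a semigroup $S_n\supset B_n$ under stacking. A crossing has sign $\epsilon=+1$ if its upper segment passes from the left of the lower segment to its right, and $\epsilon=-1$ otherwise. Left and right always refer to the orientation of the lower segment.

Cut both segments at every crossing, and call the resulting pieces *edges*. Let $s_i$ be the edge at the $i$-th source and $z_j$ the edge at the $j$-th sink. At a crossing of sign $\epsilon$, let $a,a'$ be the incoming and outgoing upper edges, and $b,b'$ the incoming and outgoing lower edges. Three *steps* are allowed there:

1. $b\to b'$, with weight $1$;
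2. $a\to a'$, with weight $t^\epsilon$;
3. the *jump* $a\to b'$, with weight $1-t^\epsilon$.

A *path* $P$ is a finite sequence of edges joined by steps, and $w(P)$ is the product of the weights of these steps. The *Burau matrix* of $D$ has entries

$$B(D)_{ij}=\sum_{P:\ s_i\to z_j}w(P).\tag{1.1}$$

The main theorem of [7], stated there and below as Theorems A and B, says that (1.1) defines a representation of $S_n$ by matrices of rational functions.

The proof in [7] sums over words in simple loops and then examines the Reidemeister moves in turn. A remark there points out that a linear system could be used instead. Kirk, Livingston and Wang [6] obtain the matrix from twisted cohomology and relate it to labelings of diagrams. Silver and Williams [10] obtain it from a two-variable invariant, and Kerler and Wang [5] from $R$-matrices.

The shortest route we know from earlier work has two halves. First, one inverts a matrix by looking at $t=1$, as in [2], [5], [6]. Second, one verifies the moves of types I, II and III separately. This is done either by computing on a generating set of oriented moves (see [2], [8]), or by checking the three quandle axioms for $tx+(1-t)y$ and using the invariance of quandle colorings [4].

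We keep the first half, which takes only a few lines, and claim no novelty for it. We replace the second half by the single formula (2.3). There is then no separate calculation for any type of move, orientation or crossing sign. No generating set of moves, quandle theory or homology is needed.

The formula has two classical ancestors. Its exponent is Alexander's numbering of regions [1], applied to an auxiliary closed curve. It is also familiar that sweeping an arc across part of a quandle-colored diagram changes the colors there by an inner automorphism; see [9, §3] for a recent use. Our contribution is to write this effect in closed form and make it the entire proof of invariance.

The main theorem is proved in §2. The later sections recover the remaining theorems of [7].

## §2. Rationality and invariance

Put $h=1-t$.

**Theorem A.** *The series (1.1) converges as a formal power series in $h$, and converges absolutely for all complex $t$ near $1$. Its sum is a rational function of $t$.*

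**Theorem B.** *Reidemeister moves do not change $B(D)$. The resulting map on $S_n$ is multiplicative and restricts to the Burau representation on $B_n$.*

*Proof of Theorem A.* Let $N$ be the number of edges, and let $Q=Q(t)$ be the $N\times N$ matrix of step weights. The entries of $Q^k$ are the total weights of the paths with $k$ steps.

At $t=1$ jumps have weight $0$. A path without jumps stays on one strand and has fewer than $N$ steps. Hence $Q(1)^N=0$.

It follows that $Q^N$ is divisible by $h$, which gives formal convergence. If $|Q|$ is the matrix of absolute values of the entries, it also follows that $|Q(t)|^N\to0$ as $t\to1$, which gives absolute convergence near $1$. In both senses $\sum_kQ^k=(I-Q)^{-1}$, so

$$B(D)_{ij}=\big((I-Q)^{-1}\big)_{s_i,z_j}.$$

This is rational by Cramer's rule. ∎

A *labeling* of $D$ is a function $f$ from the edges to $\mathbb Q(t)$ such that, at every crossing,

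$$f(b)=f(b'),\qquad f(a)=t^\epsilon f(a')+(1-t^\epsilon)f(b').\tag{2.1}$$

These equations say that $(I-Q)f$ vanishes at every edge other than the $z_j$. Its value at $z_j$ is $f(z_j)$, because no step leaves $z_j$. The formula for $B(D)$ above therefore gives the following.

**Observation.** *For each column vector $v\in\mathbb Q(t)^n$ there is exactly one labeling with values $v$ at the sinks. Its values at the sources are $B(D)v$.*

We can remove the sign from (2.1). Let $c$ be the common label of the two lower edges, and let $l$ and $r$ label the upper edges on the left and on the right. For either sign, the second equation in (2.1) reads

$$l-c=t\,(r-c).\tag{2.2}$$

So when an arc labeled $0$ is crossed from right to left by an arc above it, the upper label is multiplied by $t$. The lower arc behaves like a branch cut, and we now show that the cut can be moved.

An *underpass* is a subarc $U$ of a strand, with ends in the interiors of edges, that contains no upper segment of a crossing. To *reroute* $U$ is to replace it by an arc $U'$ with the same ends that passes under the rest of the diagram. We take $U'$ in the open strip and in general position with respect to $D$. It may cross itself in any way.

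**Proposition 2.1.** *If $D'$ is obtained from $D$ by rerouting an underpass, then $B(D')=B(D)$.*

*Proof.* Let $f$ be a labeling of $D$. By the Observation, it suffices to find a labeling of $D'$ with the same values at the sources and sinks.

Along $U$ the labeling $f$ has a constant value. Only differences of labels occur in (2.2), so we may subtract this value from every label and add it back at the end. Thus assume $f=0$ on $U$.

Let $R$ be the part common to $D$ and $D'$. Let $\omega(x)$ be the winding number about $x$ of the closed curve that goes out along $U'$ and returns along $U$. Define

$$f'=t^{\omega}f\ \text{ on }R,\qquad f'=0\ \text{ on }U'.\tag{2.3}$$

Crossing from right to left, the factor $t^\omega$ is divided by $t$ at $U$ and multiplied by $t$ at $U'$. It therefore cancels the change in $f$ wherever $R$ crosses $U$, and it creates the change required by (2.2) wherever $R$ crosses $U'$.

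At a crossing of $R$ with itself, all four labels are multiplied by the same power of $t$, so the equations still hold. At the ends of $U'$ and at its self-crossings, all labels are $0$. Hence $f'$ is a labeling of $D'$.

The closed curve lies in the open strip, so $\omega=0$ at the sources and sinks. There $f'=f$. ∎

*Proof of Theorem B.* Each Reidemeister move or its inverse is a rerouting. In type I, an arc without crossings is replaced by a kinked one. In types II and III, the lowest arc is replaced by another arc that still runs beneath the others. So Proposition 2.1 gives invariance.

If $\tau$ is stacked on top of $\sigma$, label $\tau$ with sink values $v$, and label $\sigma$ with sink values $B(\tau)v$. Together these form a labeling of $\sigma\tau$, so $B(\sigma\tau)=B(\sigma)B(\tau)$. Finally, $B(\sigma_i)=\beta_i$ directly from (1.1). ∎

*Example.* In $\sigma_1\sigma_2\sigma_1$, let $U$ run along the lowest strand, from near source $3$ to near sink $1$. Give the sinks the labels $(0,x,y)$. The crossing of the other two strands lies to the left of $U$, and its labels are

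$$f(b)=f(b')=tx,\qquad f(a')=ty,\qquad f(a)=t^2y+t(1-t)x.$$

Reroute $U$ to the other side of this crossing, obtaining $\sigma_2\sigma_1\sigma_2$. At the crossing $\omega=-1$, so these labels become $x$, $y$ and $ty+(1-t)x$. In both diagrams the source labels are $\big(t^2y+t(1-t)x,\ tx,\ 0\big)$.

## §3. The linear system of a string link

For an edge $e$, let $A_e$ be the row vector whose $j$-th entry is the total weight of the paths from $e$ to $z_j$. The vectors $A_{s_i}$ are the rows of $B(D)$.

**Theorem C.** *The vectors $A_e$ satisfy*

$$A_b=A_{b'},\qquad A_a=t^\epsilon A_{a'}+(1-t^\epsilon)A_{b'}$$

*at every crossing, and $A_{z_j}$ is the $j$-th unit vector. This system has no other solution, either over $\mathbb Q(t)$ or at any fixed $t$ near $1$.*

*Proof.* The coefficient matrix of the system is $I-Q$. Since $Q(1)$ is nilpotent, its determinant is $1$ at $t=1$. The unique solution consists of the columns of $(I-Q)^{-1}=\sum_kQ^k$ indexed by the $z_j$, and their entries are the path sums defining the $A_e$. ∎

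Eliminating the equations $A_b=A_{b'}$ gives the system as it is written in [7]. Constant functions are labelings, so the Observation also yields:

**Corollary.** *Every row of $B(\sigma)$ sums to $1$. In particular, $B(\sigma)=1$ for $\sigma\in S_1$.*

*Remarks.*

(1) The arc $U'$ may be knotted. Proposition 2.1 thus shows directly that tying a local knot in a strand does not change the Burau matrix. This also follows from the I-equivalence invariance proved in [6].

(2) One may give each strand its own variable and use, at each crossing, the variable of the lower strand. The proof of invariance is unchanged if $t$ in (2.3) is taken to be the variable of $U$. Compare the Gassner representation in [6].

## §4. Coefficients of finite type

Write $B(\sigma)=\sum_kb_k(\sigma)h^k$. For a singular string link $\tau$ with $m$ double points, set

$$B(\tau)=\sum_{\eta\in\{\pm1\}^m}\eta_1\cdots\eta_m\,B(\tau_\eta),$$

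where $\tau_\eta$ resolves the $p$-th double point into a crossing of sign $\eta_p$.

**Theorem D.** *The coefficient $b_k$ has finite type of order at most $k$. That is, $b_k(\tau)=0$ whenever $m>k$.*

*Proof.* At each crossing, admit also the step $b\to a'$, with weight $0$. Then all the $\tau_\eta$ have the same edges and the same paths.

Fix a path $P$. Let $w_p^\pm$ be the product of the weights of its steps at the $p$-th double point, resolved with sign $\pm$. Let $w_0$ be the product of the weights of its other steps. The contribution of $P$ to $B(\tau)$ is

$$w_0\prod_{p=1}^m(w_p^+-w_p^-).$$

At $t=1$ a step has weight $1$ if it goes straight and $0$ if it turns, whatever the sign of the crossing. So each of the $m$ differences is divisible by $h$. Summing over $P$ gives $B(\tau)\equiv0\pmod{h^m}$. ∎

## §5. Persistence on positive string links

A string link is *positive* if it has a diagram with only positive crossings. It is *separable* if some 2-sphere splits its closure into two nonempty links. Let $p^{(m)}_{ij}$ be the entries of $B(\sigma)^m$. When $B(\sigma)$ is stochastic, a state $i$ of the associated Markov process is *persistent* if $\sum_mp^{(m)}_{ii}=\infty$.

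**Theorem E.** *If $\sigma$ is positive and $0<t\le1$, then $B(\sigma)$ is stochastic. If moreover $\sigma$ is non-separable and $t<1$, then $\sum_mp^{(m)}_{ij}=\infty$ for all $i,j$. In particular, every state is persistent.*

*Proof.* Use a positive diagram, so that the step weights are probabilities. From any edge, the path without jumps reaches a sink in fewer than $N$ steps and has probability at least $t^N$. So the rows of $Q^N$ sum to at most $1-t^N$. Hence $\sum_kQ^k$ converges to $(I-Q)^{-1}$ at this value of $t$. Thus $B(\sigma)$ has nonnegative entries, and its rows sum to $1$ by the Corollary.

Now suppose that $\sigma$ is non-separable and $t<1$. Fix $i$, and let $J$ be the set of $j$ with $p^{(m)}_{ij}>0$ for some $m\ge0$. Following a strand without jumping shows that $\pi(J)\subset J$, and so $\pi(J)=J$.

Suppose that a strand $k\in J$ passes over a strand $l$. Jumping there and following $l$ to its end shows that $\pi(l)\in J$, and so $l\in J$. The strands in $J$ therefore close up to a nonempty sublink that never passes over any other component. If there were other components, we could push this sublink down and split it off. Hence $J=\{1,\dots,n\}$, and every state can be reached from every other.

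Each row of each $B(\sigma)^m$ sums to $1$, so $\sum_mp^{(m)}_{il}=\infty$ for some $l$. Given $j$, choose $q$ with $p^{(q)}_{lj}>0$. Then $p^{(m+q)}_{ij}\ge p^{(m)}_{il}\,p^{(q)}_{lj}$, and summing over $m$ gives $\sum_mp^{(m)}_{ij}=\infty$. ∎
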